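\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the spectral fluctuation theorem for Schr\"odinger operators with a random decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breuer, Grinshpon and White showed that polynomial linear statistics of a discrete Schr\"odinger operator with a random decaying potential have critical decay exponents $\frac12$, $\frac14$ and $\frac16$, depending on the polynomial. We give a short, self-contained proof of their theorem, including the classification of the cases with zero limiting variance. A single martingale handles all three exponents, on both sides of each transition, and expresses the limiting variance as a sum of squares.
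\end{abstract}

\section{Introduction}

This paper is concerned with the eigenvalue fluctuations of the half-line operator
$$
(H_\alpha u)_n=u_{n-1}+u_{n+1}+V_nu_n,\qquad V_n=\frac{X_n}{n^\alpha},\qquad u_0=0,
$$
acting on $\ell^2(\N)$. Here $\alpha>0$, and the $X_n$ are independent copies of a real random variable $X$ with
$$
\E X=0,\qquad \E X^2=\eta^2>0,\qquad |X|\le C\ \text{ a.s.}
$$

The spectral type of $H_\alpha$ is known to change at $\alpha=\frac12$ \cite{Simon,KLS}. Breuer, Grinshpon and White \cite{BGW} discovered that the linear statistics of its finite truncations have transitions at $\frac14$ and $\frac16$ as well. Their result was extended to a class of analytic test functions by Mashiko, Marui, Maruyama and Nakano \cite{MMMN}. For limit theorems of the same kind without decay, see \cite{KP,PS,GW}. Our aim is to reprove the main theorem of \cite{BGW} by a much shorter route.

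We keep the notation of \cite{BGW}. Let $H_{\alpha,N}$ be the restriction of $H_\alpha$ to $\{1,\dots,N\}$. Fix an odd $m\in\N$, and let $\mathcal V_m$ be the space of real polynomials of degree at most $m$, with the inner product that makes $1,x,\dots,x^m$ orthonormal. Put
$$
Q_m(x)=\sum_{j=0}^{(m-1)/2}(2j+1)\binom{2j}{j}x^{2j+1}=x+6x^3+30x^5+\cdots.
$$
Write $\mathcal E_m$ for the even polynomials in $\mathcal V_m$, and $\mathcal Q_m^\perp$ for the odd ones that are orthogonal to $Q_m$. Define $g_t(N)\ge0$ by $g_1(N)^2=\log N$ and $g_t(N)^2=N^{1-t}/(1-t)$ for $0<t<1$, so that
\begin{equation}\label{eq:g}
g_t(N)^2\sim\sum_{n=1}^Nn^{-t}\longrightarrow\infty\qquad(N\to\infty).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BGW}}]\label{thm:main}
Let $P\in\mathcal V_m$ with $\deg P>0$, and let $T_N=\Tr P(H_{\alpha,N})$. Consider the cases
$$
\textup{a) } P\in\mathcal V_m,\ r=1;\qquad
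\textup{b) } P\in\mathcal E_m,\ r=2;\qquad
\textup{c) } P\in\mathcal Q_m^\perp,\ r=3.
$$
In each of them there is a $\sigma\ge0$, not depending on $\alpha$, such that as $N\to\infty$:
\begin{enumerate}
\item[\textup{(i)}] For $0<\alpha\le\frac1{2r}$,
$$
\frac{T_N-\E T_N}{g_{2r\alpha}(N)}\overset{d}{\longrightarrow}N(0,\sigma^2).
$$
\item[\textup{(ii)}] For $\alpha>\frac1{2r}$, $T_N-\E T_N$ converges a.s.\ to a random variable with finite variance.
\end{enumerate}
In case \textup{a)}, $\sigma^2=\langle P,Q_m\rangle^2\eta^2$. In case \textup{b)}, $\sigma=0$ if and only if $\Var(X^2)=0$ and $\deg P=2$. In case \textup{c)}, $\sigma=0$ if and only if $\Var(X^2)=0$ and $P$ is a multiple of $\frac{x^5}5-4x^3+18x$.
\end{theorem}

\begin{rem}
Formulas for $\sigma^2$ in cases b) and c) are given in \eqref{eq:var2} and \eqref{eq:var3}. The constants called $\sigma_{\mathcal Q}(P)$, $\sigma_{\mathcal E}(P)$ and $\sigma_{\mathcal Q^\perp}(P)$ in \cite{BGW} are our $\sigma$ in the three cases. As usual, $N(0,0)$ is the point mass at $0$.
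\end{rem}

The proof in \cite{BGW}, on which \cite{MMMN} builds, expands $\Tr H_{\alpha,N}^k$ in monomials and enumerates the associated lattice paths. It then estimates covariances between sums of monomials and applies Orey's central limit theorem for finitely dependent variables \cite{Orey}. This is done separately for each $r$, and for $r=3$ it involves ten types of covariances.

We instead reveal $X_1,X_2,\dots$ one at a time. The derivative of $T_N$ with respect to $V_n$ is the single matrix entry $P'(H_{\alpha,N})_{nn}$. It follows that the $n$th martingale increment is, to leading order, $n^{-r\alpha}$ times a copy of one fixed random variable $\xi$. The critical exponent then comes from the convergence or divergence of $\sum n^{-2r\alpha}$, and $\sigma^2=\E\xi^2$. There are no covariances to sum, and the only path count we need is $\binom{2j}j$. We quote two facts from probability: L\'evy's continuity theorem, and the a.s.\ and $L^2$ convergence of $L^2$-bounded martingales.

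Several ingredients come from earlier work. Nakano and Trinh \cite{NT} and Trinh \cite{Trinh} applied martingale differences, and their finite range of dependence, to traces of random Jacobi matrices. The general criterion in \cite[Section 3]{Trinh} does not give Theorem \ref{thm:main}: it assumes the variance asymptotics, as well as a moment bound that fails at the critical exponents. Writing a martingale increment as the integral of a derivative in the potential is a device used for individual eigenvalues in \cite{BFK}. The product identity in Section \ref{sec:CLT} is McLeish's \cite{McLeish}, and the orthogonal expansion in Section \ref{sec:var} is an instance of Hoeffding's \cite{Hoeffding}. From \cite{BGW} we take the explanation of the three exponents by parity and by the vanishing of the linear term, and the use of a monomial of maximal spread to show $\sigma>0$ in high degree.

Section \ref{sec:inc} defines $\xi$ and reduces Theorem \ref{thm:main} to two propositions. The one about the variance is proved in Section \ref{sec:var}, and the one about convergence in Section \ref{sec:mart}.

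\section{Fluctuations and single-site increments}\label{sec:inc}

For a real sequence $v=(v_j)_{j\in\Z}$, let $H(v)$ be the doubly infinite tridiagonal matrix with diagonal $v$ and off-diagonal entries $1$. Let $H_N(v)$ be its restriction to $\{1,\dots,N\}$, and put $\tau_N(v)=\Tr P(H_N(v))$, so that $T_N=\tau_N(V)$. By cyclicity of the trace, $\partial\tau_N/\partial v_n=P'(H_N(v))_{nn}$. Hence the sum of those terms of the polynomial $\tau_N$ that contain $v_n$ is
\begin{equation}\label{eq:inc}
\Phi_{n,N}(v):=\tau_N(v)-\tau_N(v)\big|_{v_n=0}=\int_0^{v_n}P'(H_N(v))_{nn}\big|_{v_n=t}\,dt.
\end{equation}
Its whole-line counterpart is
$$
\Phi(v)=\int_0^{v_0}P'(H(v))_{00}\big|_{v_0=t}\,dt.
$$

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\textup{(1)}] $\Phi$ is a polynomial in $v_{-m},\dots,v_m$. The polynomial $\Phi_{n,N}$ involves only the $v_j$ with $|j-n|\le m$, and is the same for all $N\ge n+m$. For $m<n\le N-m$ it equals $\Phi(v_{n-m},\dots,v_{n+m})$.
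\item[\textup{(2)}] The linear part of $\Phi$ is $\langle P,Q_m\rangle v_0$, and $\Phi$ has no terms of degree less than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By matrix multiplication, $(H(v)^k)_{nn}$ is a sum over the walks of length $k$ from $n$ to $n$, where a move by $\pm1$ has weight $1$ and a pause at $j$ has weight $v_j$. For $H_N(v)$ one keeps the walks that stay in $[1,N]$. Since $\deg P'<m$, the relevant walks stay in $[n-m,n+m]$. This gives (1).

A closed walk makes an even number of moves, so its number of pauses has the parity of its length. Thus $\Phi$ is even if $P$ is even, and odd if $P$ is odd. It has no constant term, and its linear part is $P'(H(0))_{00}\,v_0$. Since $(H(0)^{2j})_{00}=\binom{2j}j$ and $(H(0)^{2j+1})_{00}=0$, we have $P'(H(0))_{00}=\langle P,Q_m\rangle$. These facts give (2) in all three cases.
\end{proof}

Extend $(X_n)$ to an i.i.d.\ sequence indexed by $\Z$, and write $\E_n$ for conditional expectation given $(X_j)_{j\le n}$. Let $\varphi$ be the homogeneous part of $\Phi$ of degree $r$, and define
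$$
\xi_n=(\E_n-\E_{n-1})\,\varphi(X_{n-m},\dots,X_{n+m}),\qquad \xi=\xi_0.
$$
The $\xi_n$ are bounded and identically distributed, and they do not depend on $\alpha$.

\begin{propos}\label{prop:var}
In case \textup{a)}, $\E\xi^2=\langle P,Q_m\rangle^2\eta^2$. In cases \textup{b)} and \textup{c)}, $\E\xi^2$ vanishes exactly under the conditions listed in Theorem \ref{thm:main}.
\end{propos}

\begin{propos}\label{prop:limit}
Statements \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} hold with $\sigma^2=\E\xi^2$.
\end{propos}

Together these propositions are Theorem \ref{thm:main}. From now on $\sigma^2$ denotes $\E\xi^2$.

\section{Variance calculations}\label{sec:var}

\begin{proof}[Proof of Proposition \ref{prop:var}]
In case a), Lemma \ref{lem:local}(2) gives $\xi=\langle P,Q_m\rangle X_0$, as required.

In cases b) and c), let $c_s$ $(s\ge0)$ be the coefficient of $v_0^{r-1}v_s$ in $\Phi$, and let $c_{s,t}$ $(0<s<t)$ be that of $v_0v_sv_t$. Only finitely many of these are nonzero. The polynomial $\Phi$ is invariant under the reflection $v_j\mapsto v_{-j}$. Also, $v_0v_s^2$ and $v_{-s}v_0^2$ have the same coefficient in $\Phi$: by Lemma \ref{lem:local}(1), both coefficients equal that of $v_nv_{n+s}^2$ in $\tau_N$ for $n$ far from $1$ and $N$. So for $r=3$ and $j\ne0$, both $v_0^2v_j$ and $v_0v_j^2$ have coefficient $c_{|j|}$.

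Put $Y_j=X_j^2-\eta^2$ and $\mu=\E X^3$. On a monomial, $\E_0-\E_{-1}$ acts by centering the power of $X_0$ and replacing each factor of positive index by its mean. For $r=2$ this gives
$$
\xi=c_0Y_0+\sum_{s\ge1}c_sX_0X_{-s}.
$$
For $r=3$ and $s\ge1$, it sends $X_0^2X_s+X_0X_s^2$ to $\eta^2X_0$, and it sends $X_0^2X_{-s}+X_0X_{-s}^2$ to $Y_0X_{-s}+X_0Y_{-s}+\eta^2X_0$. With $\kappa=2\eta^2\sum_{s\ge1}c_s$, we get
\begin{align*}
\xi={}&\big[c_0(X_0^3-\mu)+\kappa X_0\big]+\sum_{s\ge1}c_s\big[Y_0X_{-s}+X_0Y_{-s}\big]\\
&+\sum_{0<s<t}c_{s,t}X_0X_{-s}X_{-t}.
\end{align*}
In both expansions, each summand has mean zero in each of its variables separately, and different summands involve different sets of variables. The summands are therefore orthogonal. Using $\E[X_0Y_0]=\mu$, we obtain for $r=2$
\begin{equation}\label{eq:var2}
\sigma^2=c_0^2\Var(X^2)+\eta^4\sum_{s\ge1}c_s^2,
\end{equation}
and for $r=3$
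\begin{equation}\label{eq:var3}
\sigma^2=\Var(c_0X^3+\kappa X)+2\big(\eta^2\Var(X^2)+\mu^2\big)\sum_{s\ge1}c_s^2+\eta^6\sum_{0<s<t}c_{s,t}^2.
\end{equation}
It remains to see when these sums of nonnegative terms vanish. Let $d=\deg P$.

\medskip\noindent\textbf{High degree: $r=2$, $d\ge4$, or $r=3$, $d\ge7$.}
Put $s=(d-r)/2$ and take $n$ far from $1$ and $N$. Consider the monomial $v_nv_{n+s}$ if $r=2$, and $v_nv_{n+1}v_{n+s}$ if $r=3$. A closed walk with this weight has $r$ pauses and at least $2s$ moves, so its length is at least $d$. Length $d$ is attained by walking from $n$ to $n+s$ and back, pausing once at each required site. Thus only the leading term of $P$ contributes to the coefficient of this monomial in $\tau_N$, and its contribution is nonzero. Hence $c_s\ne0$ if $r=2$, and $c_{1,s}\neq0$ if $r=3$. In both cases $\sigma>0$.

\medskip\noindent\textbf{Low degree, $r=2$.}
Here $P=ax^2+b$ with $a\ne0$. Then $\Phi=av_0^2$ and $\sigma^2=a^2\Var(X^2)$, which vanishes exactly when $\Var(X^2)=0$.

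\medskip\noindent\textbf{Low degree, $r=3$.}
Here $P=\frac a5x^5+bx^3-6(a+b)x$ with $(a,b)\ne(0,0)$. For $H=H(v)$ we have $(H^2)_{00}=v_0^2+2$ and
$$
(H^4)_{00}=\sum_j\big((H^2)_{0j}\big)^2=(v_0^2+2)^2+(v_0+v_1)^2+(v_0+v_{-1})^2+2.
$$
Integrating $P'(H)_{00}$ in $v_0$ gives
\begin{equation}\label{eq:quintic}
\Phi=\tfrac a5v_0^5+(2a+b)v_0^3+a\sum_{j=\pm1}(v_0^2v_j+v_0v_j^2).
\end{equation}
So \eqref{eq:var3} reads
$$
\sigma^2=\Var\big((2a+b)X^3+2a\eta^2X\big)+2a^2\big(\eta^2\Var(X^2)+\mu^2\big).
$$
Suppose $\Var(X^2)>0$. If $a\ne0$, the second term is positive. If $a=0$, the first term is $b^2\Var(X^3)$, which is positive because $X$ is not constant.

Suppose $\Var(X^2)=0$. Then $X^3=\eta^2X$ and $\mu=0$, so $\sigma^2=(4a+b)^2\eta^6$. This vanishes exactly when $b=-4a$, that is, when $P=a\big(\frac{x^5}5-4x^3+18x\big)$.
\end{proof}

\section{Martingale asymptotics}\label{sec:mart}

In this section, an $O(\cdot)$ or $o(\cdot)$ estimate of a random variable holds almost surely with a nonrandom bound.

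\subsection{Martingale approximation}

\begin{lemma}\label{lem:mart}
There are bounded random variables $D_1,D_2,\dots$ such that $D_n$ is a function of $X_{n-m},\dots,X_n$, $\E_{n-1}D_n=0$, and
\begin{align}
T_N-\E T_N&=\sum_{n=1}^ND_n+O(N^{-\alpha}),\label{eq:sum}\\
D_n&=n^{-r\alpha}\big(\xi_n+o(1)\big)\qquad(n\to\infty).\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
The difference $T_N-\Phi_{n,N}(V)$ does not involve $X_n$, so $\E_n-\E_{n-1}$ annihilates it. Telescoping,
$$
T_N-\E T_N=\sum_{n=1}^N(\E_n-\E_{n-1})T_N=\sum_{n=1}^N(\E_n-\E_{n-1})\Phi_{n,N}(V).
$$
Define $D_n=(\E_n-\E_{n-1})\Phi_{n,n+m}(V)$. By Lemma \ref{lem:local}(1), $D_n$ is a function of $X_{n-m},\dots,X_n$, and it equals the $n$th summand whenever $n\le N-m$. The matrices in \eqref{eq:inc} are symmetric with norm at most $2+C$, so for all $n\le N$
$$
|\Phi_{n,N}(V)|\le Cn^{-\alpha}\max_{|x|\le2+C}|P'(x)|.
$$
Hence the last $m$ summands, and also $D_{N-m+1},\dots,D_N$, are $O(N^{-\alpha})$. This proves \eqref{eq:sum}.

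For $n>m$ and $|j|\le m$ we have $V_{n+j}=n^{-\alpha}(X_{n+j}+O(n^{-1}))$. By Lemma \ref{lem:local}(2), all terms of $\Phi-\varphi$ have degree greater than $r$. Therefore
$$
\Phi(V_{n-m},\dots,V_{n+m})=n^{-r\alpha}\big(\varphi(X_{n-m},\dots,X_{n+m})+O(n^{-1}+n^{-\alpha})\big).
$$
The left side is $\Phi_{n,n+m}(V)$, and applying $\E_n-\E_{n-1}$ gives \eqref{eq:D}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}\label{sec:CLT}

By \eqref{eq:sum} we may replace $T_N-\E T_N$ by the martingale $M_N=\sum_{n\le N}D_n$. By \eqref{eq:D},
\begin{equation}\label{eq:size}
D_n=O(n^{-r\alpha}),\qquad \E D_n^2=n^{-2r\alpha}\big(\sigma^2+o(1)\big).
\end{equation}

If $2r\alpha>1$, then $\E M_N^2=\sum_{n\le N}\E D_n^2$ is bounded. So $M_N$ converges a.s.\ and in $L^2$, which proves (ii).

Now let $2r\alpha\le1$. Write $g=g_{2r\alpha}(N)$, $y_n=D_n/g$ and $S_N=\sum_{n\le N}y_n^2$. From \eqref{eq:g} and \eqref{eq:size},
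$$
\max_{n\le N}|y_n|=O(g^{-1}),\qquad S_N=O(1),\qquad \E S_N\longrightarrow\sigma^2.
$$
Since $y_n$ and $y_k$ are independent for $|n-k|>m$,
$$
\Var(S_N)\le(2m+1)\sum_{n\le N}\E y_n^4=O(g^{-2}).
$$
Thus $S_N\to\sigma^2$ in probability.

Fix $t\in\R$. Because $\E_{n-1}y_n=0$, conditioning successively shows that $\prod_{n\le N}(1+ity_n)$ has mean $1$. For small real $x$ we have $1+ix=\exp(ix+x^2/2+O(|x|^3))$, and $\sum_{n\le N}|y_n|^3=O(g^{-1})$. Hence
\begin{align*}
1=\E\prod_{n\le N}(1+ity_n)&=\E\exp\Big(\frac{itM_N}g+\frac{t^2S_N}2+O(g^{-1})\Big)\\
&=e^{t^2\sigma^2/2}\,\E e^{itM_N/g}+o(1),
\end{align*}
where the last step holds because $S_N$ is bounded and tends to $\sigma^2$ in probability. So $\E e^{itM_N/g}\to e^{-t^2\sigma^2/2}$ for every $t$, and (i) follows from L\'evy's continuity theorem. \qed

\begin{rem}
The martingale also shows what happens for the exceptional quintic. Let $X^2=\eta^2$ a.s.\ and $P=\frac{x^5}5-4x^3+18x$. The $V_j^2$ are then nonrandom, so \eqref{eq:quintic} gives, for $n>m$,
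$$
D_n=V_n\big(\tfrac15V_n^4+V_{n+1}^2-2V_n^2+V_{n-1}^2\big)=\tfrac15\eta^4X_n\,n^{-5\alpha}+O(n^{-3\alpha-2}).
$$
For $\alpha>\frac1{10}$ these increments are square summable. For $\alpha\le\frac1{10}$ they satisfy \eqref{eq:size} with $r=5$ and $\sigma^2=\eta^{10}/25$. The argument above therefore gives (i) and (ii) with these values, and the critical exponent is $\frac1{10}$.
\end{rem}

\end{document}
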